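# Relativistic inspirals into spinning black holes surrounded by matter: a decoupled Teukolsky equation for all multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter around a massive black hole modifies the gravitational waves from an extreme mass ratio inspiral. Polcar and Witzany reduced the leading correction to Teukolsky problems that need metric reconstruction only at the matter. They assumed a non-rotating hole and an environment truncated at its monopole and dipole. We remove both restrictions. Outside the matter, a stationary axisymmetric deformation of Kerr splits into two complex conjugate parts, each of which leaves one chiral half of the Weyl tensor of type D. The Teukolsky equation decouples on each part, and we give its source in closed form for any subextremal spin and all multipoles. Recombining the parts yields a flux-preserving map from Kerr modes to modes of the real spacetime. The wave amplitudes of a generic non-resonant orbit then follow from the orbit average of a smooth field and one integral over the matter zone. The singular field of the secondary does not enter them, and the Kerr flux formulas hold unchanged, even at the deformed horizon. Balance laws for all three actions follow.

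## I. Introduction

Extreme mass ratio inspirals (EMRIs) will be followed by space-based detectors over many thousands of orbits. They take place in galactic nuclei, where disks, rings and clusters deform the field of the central black hole. The deformation changes both the orbit and the propagation of its radiation, and the two effects enter the phase at the same order.

### A. Environments and the type D condition

The Teukolsky equation [2] relies on the Petrov type D character of Kerr, which an environment generally destroys. Polcar and Witzany [1] expanded the problem in the mass ratio $\varepsilon$ and an environmental parameter $\zeta$. They kept only the mass and angular momentum of a ring around a Schwarzschild black hole. The spacetime is then type D on both sides of a shell, and the metric perturbation of the secondary is needed only on that shell.

They also identified what obstructs a generalization. Higher multipoles produce $\Psi_4^{(1,0)}\neq0$, so the source appears to require the metric perturbation everywhere, including on the worldline. The Kerr flux-balance laws also have to be reconsidered.

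These multipoles matter even for a distant ring. In geometric optics, a ring of mass $m_{\rm r}$ delays a signal sent from its center in the direction $\theta$ by $-2m_{\rm r}\ln(1+|\cos\theta|)$ plus a constant. This angular dependence does not decrease with the radius of the ring.

### B. Previous work

Building on the modified Teukolsky formalism [3], Li et al. [4] treat general environments at arbitrary spin. Their calculation, for circular equatorial orbits in a scalar cloud, uses the Lorenz-gauge field of the particle throughout the exterior. Its expanded sources contain about $10^6$ terms, and its horizon flux formula acquires an extra contribution. Dyson et al. [5] use Green's function reciprocity to evolve energy and angular momentum without the mixed-order field, taking the point-particle metric perturbation as input. Both works allow matter to overlap the orbit, which we do not. Quasinormal modes of a tidally distorted Schwarzschild black hole were studied in Ref. [6].

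Our geometric tools are known. The metric form below is due to Plebański and Robinson [7], and Araneda [8] showed that Hertz potentials are its linearization. One-sided type D metrics and their relation to Teukolsky operators are discussed in Refs. [9,10], and Goodenbour and Mason [11] treat them in connection with stationary perturbations. Hertz potentials of rings appear in Ref. [12]. The step we believe to be new is to use two such complex geometries to propagate time-dependent waves on one real deformed black hole.

### C. Research goal and organization

We consider a Kerr black hole with $|a|<M$ and any stationary axisymmetric matter confined to a zone $r_1<r<r_2$ that the orbit does not enter. We make no expansion in spin, multipole order, eccentricity, inclination or distance to the matter.

Section II develops the Teukolsky formalism on one-sided type D backgrounds. Section III splits the environment and derives our first main result, the decoupled equation (20). Section IV derives the second, the amplitude formula (30), and then the fluxes and balance laws. Sections V and VI summarize the results and their limits. We use $G=c=1$, signature $(-,+,+,+)$ and the Newman–Penrose (NP) conventions of Ref. [1]. Terms of order $\zeta^2$ are dropped throughout.

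## II. Teukolsky formalism on one-sided type D backgrounds

How much of the type D condition does the Teukolsky equation need? Only one chiral half of it. We first introduce coordinates that display this half, and then compute the Teukolsky operators and the curvature of Hertz perturbations.

### A. Adapted coordinates

Consider complex metrics

$$ds^2=x^{-2}\left(2\,dq^i dp_i-H_{ij}\,dq^i dq^j\right),\qquad p_i=(x,y),\tag{1}$$

with $H_{ij}$ symmetric. The coordinates are complex functions on the real spacetime with independent differentials, so no analytic continuation is involved. We write $\partial^i=\partial/\partial p_i$, $\tilde\partial_i=(\partial_y,-\partial_x)$ and $\partial_t=\partial/\partial q^1$. With $E_i=\partial/\partial q^i+\frac12H_{ij}\partial^j$, a null tetrad is

$$l=x^{3/2}\partial_x,\quad m=x^{3/2}\partial_y,\quad n=-x^{1/2}E_1,\quad \tilde m=x^{1/2}E_2.\tag{2}$$

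Here $\tilde m$ replaces $\bar m$, and barred NP quantities are independent of unbarred ones. Define $U=l\wedge m$, $V=\tilde m\wedge n$ and

$$C_i=\partial^jH_{ij},\qquad B_i=C_i-\frac{2H_{1i}}{x},\qquad N_i=E_1H_{i2}-E_2H_{i1},\tag{3}$$

so that $[E_1,E_2]=\frac12N_i\partial^i$. Appendix A shows that $\kappa=\sigma=0$ and that $\nu,\lambda$ are multiples of $N_1,N_2$. In vacuum,

$$\begin{gathered}\Psi_0=\Psi_1=0,\qquad\Psi_2=\tfrac12xB_1,\qquad\Psi_3=-\tfrac14x\,\partial^iN_i,\\ \Psi_4=\tfrac12\left(E_1-\tfrac12C_1\right)N_2-\tfrac12\left(E_2-\tfrac12C_2\right)N_1 .\end{gathered}\tag{4}$$

We call a vacuum metric (1) *admissible* if

$$\partial_tH_{ij}=0,\qquad B_1=-2Mx^2,\qquad N_i=0.\tag{5}$$

Its only nonzero unbarred Weyl scalar is then $\Psi_2=-Mx^3$. The barred half of the Weyl tensor is unrestricted.

Kerr is admissible. Let $c=\cos\theta$, $S=\sin^2\theta$, $\xi=r-iac$, $\Sigma=\xi\bar\xi$ and $\Delta=r^2-2Mr+a^2$. Set

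$$\begin{gathered}q^1=t-r_*+iac,\qquad q^2=i\Big(\phi-\int\frac{a\,dr}{\Delta}\Big)+\ln\tan\frac\theta2,\\ x=\frac1\xi,\qquad y=\frac{ia-rc}{\xi}.\end{gathered}\tag{6}$$

With $\Xi_r=(r^2+a^2)\partial_t+a\partial_\phi$ and $\Xi_\theta=aS\partial_t+\partial_\phi$, the derivatives along $r$ and $c$ at fixed $q^i$ are

$$\mathcal D=\partial_r+\frac{\Xi_r}{\Delta},\qquad\mathcal L=\partial_c-\frac{i\,\Xi_\theta}{S}.\tag{7}$$

The inverse Kerr metric is $\Sigma^{-1}(\Delta\mathcal D^2+S\mathcal L^2-2\Xi_r\mathcal D+2i\Xi_\theta\mathcal L)$. This is the inverse of (1), with

$$\begin{gathered}\partial_x=\frac{\xi}{\bar\xi}\left[iaS\mathcal L-(r^2+a^2)\mathcal D\right],\qquad\partial_y=-\frac{\xi}{\bar\xi}\left(ia\mathcal D+\mathcal L\right),\\ H_{ij}\,\partial^i\otimes\partial^j=\frac{\xi}{\bar\xi}\left(\Delta\,\mathcal D\otimes\mathcal D+S\,\mathcal L\otimes\mathcal L\right).\end{gathered}\tag{8}$$

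The plane of $E_1,E_2$ is spanned by the commuting vectors $\Xi_r-\frac12\Delta\mathcal D$ and $i\Xi_\theta+\frac12S\mathcal L$, so $N_i=0$. The value of $B_1$ follows from $\Psi_2=-M/\xi^3$. The bivectors $U$ and $V$ equal their Kinnersley counterparts times $-\sqrt2/\sin\theta$ and $-\sin\theta/\sqrt2$, respectively.

### B. Teukolsky operators and Hertz potentials

The equation for $\delta\Psi_4$ comes from one Ricci identity and two Bianchi identities [1,2]. A null rotation removes $\delta\Psi_3$ from them without changing $\delta\Psi_4$. Eliminating $\delta\nu$ and $\delta\lambda$ then uses only $\nu=\lambda=\Psi_3=\Psi_4=0$ in the background and the unbarred Bianchi identities for $\Psi_2$. No barred quantity has to vanish, and the same is true for $\delta\Psi_0$.

Hence every perturbation of an admissible metric obeys

$$\begin{aligned}x^2\mathcal P_2\,\delta\Psi_0&=x^4U^{\rho\mu}U^{\sigma\nu}\nabla_\sigma\left(x^{-4}\nabla_\rho\,\delta G_{\mu\nu}\right),\\x^2\mathcal P_{-2}\left(x^{-4}\delta\Psi_4\right)&=V^{\rho\mu}V^{\sigma\nu}\nabla_\sigma\left(x^{-4}\nabla_\rho\,\delta G_{\mu\nu}\right).\end{aligned}\tag{9}$$

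The right-hand sides are the usual Teukolsky sources in covariant form. In Appendix A we find

$$\mathcal P_s=2\,\partial^i\frac{\partial}{\partial q^i}+H_{ij}\partial^i\partial^j+(1+s)C_i\partial^i-\frac{2(2s+1)}{x}\left(\partial_t+H_{1i}\partial^i\right),\tag{10}$$

and we show that $x^2\mathcal P_s$ and $x^2\mathcal P_{-s}$ are adjoint. Note that (10) is linear in $H_{ij}$. On Kerr, ${}_s\mathcal O\equiv\Sigma x^2\mathcal P_s$ becomes

$${}_s\mathcal O=\Delta^{-s}\mathcal D\Delta^{s+1}\mathcal D+S^{-s}\mathcal LS^{s+1}\mathcal L-2\Xi_r\mathcal D+2i\Xi_\theta\mathcal L-2(2s+1)\bar\xi\,\partial_t .\tag{11}$$

This is the separable master operator, acting on $\sin^{-s}\theta$ times the usual master variable.

We now take the adjoint of (9), following Wald [13]. If $\mathcal P_s\chi_s=0$ for $s=\pm2$, then

$$\mathcal H[\chi_{-2},\chi_2]_{\mu\nu}=\nabla^\rho\left[x^{-4}\nabla^\sigma\left(x^4\chi_{-2}U_{\rho(\mu}U_{|\sigma|\nu)}+\chi_2V_{\rho(\mu}V_{|\sigma|\nu)}\right)\right]\tag{12}$$

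solves the linearized vacuum equations on the admissible background. On Kerr these are the complex Chrzanowski–Cohen–Kegeles (CCK) metrics [14].

We will need the converse only on Kerr. By the theorem of Aksteiner, Andersson and Bäckdahl [15], every complex vacuum mode $k$ of nonzero frequency can be written as

$$\begin{gathered}k=\mathcal H[\chi_{-2},\chi_2]+{\rm Lie}_Xg,\\ \tfrac32M\partial_t\chi_{-2}=x^{-4}\delta\Psi_4[k],\qquad\tfrac32M\partial_t\chi_2=-\delta\Psi_0[k].\end{gathered}\tag{13}$$

The vector $X$ is given there explicitly in terms of at most three derivatives of $k$.

### C. Curvature of a Hertz perturbation

The first Hertz family preserves the form (1). Appendix A gives $\mathcal H[\chi,0]=x^{-2}\Pi_{ij}[\chi]\,dq^idq^j$, where $\Pi_{ij}[\chi]=\tilde\partial_{(i}x^4\tilde\partial_{j)}\chi$. Explicitly,

$$\Pi_{11}=x^4\chi_{yy},\qquad\Pi_{12}=-x^4\chi_{xy}-2x^3\chi_y,\qquad\Pi_{22}=x^4\chi_{xx}+4x^3\chi_x.\tag{14}$$

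Thus $\delta H_{ij}=-\Pi_{ij}$, and (3) gives $\delta B_1=0$. On any admissible background, Appendix B shows that

$$\delta N_i=\tfrac12x^2\tilde\partial_i\left(x^2\mathcal P_{-2}\chi\right)-\tilde\partial_i\left(x^3\partial_t\chi\right).\tag{15}$$

Now let $\mathcal P_{-2}\chi=0$ and insert (15) into (4). Using $\partial^i\tilde\partial_i=0$ and $(2E_i-C_i)\partial^ix^3=x^3(\mathcal P_{-2}+6Mx)$, we obtain

$$\delta\Psi_0=\delta\Psi_1=\delta\Psi_2=\delta\Psi_3=0,\qquad\delta\Psi_4=\tfrac32Mx^4\partial_t\chi.\tag{16}$$

In particular, *a stationary potential deforms an admissible metric into another admissible metric*, to first order.

For the second family we need only $\delta\Psi_4=0$. The tensor $\mathcal H[0,\chi_2]$ is built from products of $n$ and $\tilde m$, so their integrable plane stays totally null. Then $\nu$ and $\lambda$ remain zero, and the Ricci identity gives $\delta\Psi_4=0$.

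## III. Perturbing a Kerr black hole enclosed by matter

No real spacetime is type D on one side only. However, the correction we seek is linear in the environment. We can therefore split the environment into complex parts, solve for each, and add the results.

### A. The model and its chiral decomposition

The background is $g_{\rm BG}=g^{(0,0)}+\zeta h^{(1,0)}$, with $g^{(0,0)}$ the Kerr metric. The perturbation is real, stationary, axisymmetric, regular at the horizon and asymptotically flat. As in Ref. [1], we regard it as known; see Refs. [12,18] for its construction. It is vacuum in the inner region $r<r_1$, in the outer region $r>r_2$, and slightly beyond both.

In either region the stationary Teukolsky equation gives, in the Kinnersley tetrad,

$$\xi^4\Psi_4^{(1,0)}=\sum_{L\ge2}R_L(r)\,S\,P_L''(c).$$

Here $R_L\propto\Delta^2P_L''(\hat r)$ inside and $R_L\propto\Delta^2Q_L''(\hat r)$ outside, with $\hat r=(r-M)/\sqrt{M^2-a^2}$. Define

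$$f=-4\sum_{L\ge2}\frac{\overline{R_L(r)}}{n_L}\,S^2P_L''(c),\qquad n_L=\frac{(L+2)!}{(L-2)!}.\tag{17}$$

This series converges faster than the one for $\Psi_4^{(1,0)}$. It solves ${}_{-2}\mathcal Of=0$, because that operator is real on stationary axisymmetric functions. Also, $f$ is $\Delta^2$ times a smooth function at the horizon and is $O(1/r)$ at infinity.

Let $h_+=\mathcal H[f,0]$ and $h_-=\overline{h_+}$. By (16), $h_+$ contributes nothing to $\Psi_4$. The standard CCK angular relation [14,16] reads, in our normalization,

$$\xi^4\delta\Psi_4[h_-]=-\tfrac14S\,\partial_c^4\bar f.$$

Since $\partial_c^4(S^2P_L'')=n_LP_L''$, the real perturbation $h^{(1,0)}-h_+-h_-$ has $\delta\Psi_4=0$. By Wald's theorem [17], such a vacuum perturbation, if regular on the axis, is a change of mass and spin plus a gauge transformation. Each vacuum region therefore has its own Kerr metric $g$, and coordinates in which

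$$g_{\rm BG}=g+\zeta\,(h_++h_-).\tag{18}$$

As in Ref. [1], the inner coordinates include a redshift and a rigid rotation, $t^{\rm in}=(1-z_{\rm r})t$ and $\phi^{\rm in}=\phi-\Omega_{\rm r}t$. A mode $e^{-i\omega t+im\phi}$ thus has inner frequency $(1+z_{\rm r})\omega-m\Omega_{\rm r}$. The pole-dipole background is the case $f=0$.

### B. The modified Teukolsky equation

By Section II C, the complex metric $g_+=g+\zeta h_+$ is admissible, with $H_{ij}\to H_{ij}-\zeta\Pi_{ij}[f]$. It has $\Psi_3^{(1,0)}=\Psi_4^{(1,0)}=0$. The terms that call for metric reconstruction in the general equation of Ref. [1] are therefore absent on $g_+$.

Varying (10) and using (14), we find that $\mathcal P_s$ changes by $-\zeta$ times

$$x^2\partial^i\,x^{-2}\,\Pi_{ij}[f]\,\partial^j-2s\,x^2\,\tilde\partial_i(xf_y)\,\partial^i .\tag{19}$$

Appendix C converts this to Boyer–Lindquist coordinates. A solution $\chi_s+\zeta\chi_s'$ of the Teukolsky equation on $g_+$ then obeys ${}_s\mathcal O\chi_s=0$ and

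$$\boxed{\;{}_s\mathcal O\,\chi_s'=\Big[\mathcal D\,(b_1\mathcal D+b_2\mathcal L)+\mathcal L\,(b_2\mathcal D+b_3\mathcal L)+2s\,(b_{0,r}\mathcal L-b_{0,c}\mathcal D)\Big]\chi_s\;}\tag{20}$$

with

$$\begin{aligned}b_0&=-\frac{f_c+iaf_r}{\bar\xi},&b_1&=\frac{\xi}{\bar\xi}\left(f_{cc}+\frac{2ia}{\xi}f_c\right),\\b_2&=-\frac{\xi}{\bar\xi}\left(f_{rc}-\frac{2\,(rf_c+a^2cf_r)}{\Sigma}\right),\qquad&b_3&=\frac{\xi}{\bar\xi}\left(f_{rr}-\frac{2}{\xi}f_r\right).\end{aligned}\tag{21}$$

The left-hand side is the ordinary Kerr operator. The source contains only the environmental potential $f$ and the scalar $\chi_s$ itself. It involves no metric perturbation, no complex conjugate mode and no other spin weight.

### C. Special cases

**Non-rotating hole.** Take $f=F(r)\,S\,{}_{-2}Y_{L0}$ and $\chi_s=R_\ell(r)\sin^{-s}\theta\,{}_sY_{\ell m}e^{-i\omega t}$. The source of the radial equation for the harmonic $\ell'$ is

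$$\Big\{\Lambda_0F\Big(\mathcal D^2+\frac{2(s+1)}{r}\mathcal D\Big)-2\Lambda_1\Big[\Big(F_r-\frac{2F}{r}\Big)\mathcal D+\frac{sF_r}{r}-\frac{(s-1)F}{r^2}\Big]+\Lambda_2\Big(F_{rr}-\frac{2F_r}{r}\Big)\Big\}R_\ell .\tag{22}$$

Here $\Lambda_j=\oint{}_s\bar Y_{\ell'm}\,(\eth^{2-j}{}_{-2}Y_{L0})\,(\eth^j{}_sY_{\ell m})\,d\Omega$, with $\eth$ the raising operator on the unit sphere. These are products of $3j$ symbols and vanish unless $|\ell-\ell'|\le L\le\ell+\ell'$.

The dipole fits the same formulas. The potential $f=-\frac i3Ma_{\rm r}(c^3-3c)$ gives $\delta H_{11}=2iMa_{\rm r}cx^4$, $\delta H_{12}=-2iMa_{\rm r}Sx^3$ and $\delta H_{22}=0$. This is exactly (8) linearized in the spin at fixed $(x,y)$.

**Thin ring in Kerr.** Let the ring have rest mass $\mu_{\rm r}$ and four-velocity $u^\mu$. Write $f=\sum_Lf_L\,\Delta^2F_L(\hat r)\,S^2P_L''(c)$, where $F_L=P_L''$ inside and $F_L=Q_L''$ outside. Let $\hat F_L$ be the other of these two functions.

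We multiply the second of Eqs. (9) by $\hat F_L(\hat r)P_L''(c)$ and integrate by parts. The identities needed are $\int S^2(P_L'')^2dc=2n_L/(2L+1)$ and $(\hat r^2-1)^3(P_L''Q_L'''-Q_L''P_L''')=-n_L$. Together with (17) they give

$$\overline{f_L}=\frac{16\,(2L+1)\,\mu_{\rm r}}{(M^2-a^2)^{5/2}\,n_L^3\,u^t}\;\mathcal H\big[0,\hat F_L(\hat r)P_L''(c)\big]_{\mu\nu}u^\mu u^\nu\Big|_{\rm ring}.\tag{23}$$

As a check of signs and constants, take $a=0$ and $M\ll r<r_{\rm r}$, where $r_{\rm r}$ is the ring radius. The contraction in (23) becomes $\frac1{16}r_{\rm r}^2n_LP_L(0)Q_L''(r_{\rm r}/M)$, and $(h_+)_{tt}=f_{cc}/r^2$. Hence

$$(h_++h_-)_{tt}=2\mu_{\rm r}\sum_{L\ge2}P_L(0)\,P_L(c)\,\frac{r^L}{r_{\rm r}^{L+1}},$$

which is the Newtonian tidal field of the ring.

## IV. Solution of the inspiral problem

We now return to the real spacetime. We first build its vacuum modes from (20) and show that they carry the same flux as Kerr modes. Green's identity then gives the amplitudes excited by the secondary.

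We work with one harmonic at a time. We assume that at $\zeta=0$ both $\omega$ and $\omega_H\equiv\omega-m\Omega_H$ are nonzero, where $\Omega_H$ is the angular velocity of the horizon. We also assume that the harmonic is not resonant with the matter.

### A. Modes of the real background

Let $\mathcal E_g$ be the linearization of $\sqrt{-g}\,G^{\mu\nu}$ about a metric $g$. It is the Hessian of the Einstein–Hilbert action, so it is formally self-adjoint for any $g$.

Take a Kerr mode $k$ in one vacuum region, decompose it as in (13), and solve (20) for $s=\pm2$. Define $k_+$ by

$$k+\zeta k_+=\mathcal H_{g_+}\left[\chi_{-2}+\zeta\chi_{-2}',\;\chi_2+\zeta\chi_2'\right]+{\rm Lie}_Xg_+ ,\tag{24}$$

where $\mathcal H_{g_+}$ is the map (12) on $g_+$. Both terms solve the linearized equations on $g_+$. Writing $\mathcal E_{g+\zeta h}=\mathcal E_g+\zeta\mathcal E'[h]$, we therefore have

$$\mathcal E_gk_++\mathcal E'[h_+]k=0.$$

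Apply the same construction to $\bar k$ and take the complex conjugate. This gives $\mathcal E_gk_-+\mathcal E'[h_-]k=0$ with $k_-=\overline{(\bar k)_+}$. Since $\mathcal E'$ is linear in its argument, the sum of the two equations shows that

$$\mathcal Mk=k+\zeta\,(k_++k_-)\tag{25}$$

solves the linearized Einstein equations on $g_{\rm BG}$ in that region.

### B. Boundary conditions and the conserved flux

Each vacuum region has one boundary, the horizon or infinity. Near it, a solution of ${}_s\mathcal O\chi=0$ is the sum of a *retarded* and an *advanced* wave, with radial behavior

| | retarded | advanced |
|---|---|---|
| horizon | $\Delta^{-s}e^{-i\omega_Hr_*}$ | $e^{i\omega_Hr_*}$ |
| infinity | $r^{-2s-1}e^{i\omega r_*}$ | $r^{-1}e^{-i\omega r_*}$ |

Each factor multiplies an asymptotic series in $\Delta$ or $1/r$.

The source in (20) is of short range. At the horizon, $b_1=O(\Delta^2)$, $b_0,b_2=O(\Delta)$ and $b_3=O(1)$, so the source is $O(1)\chi_s$. The operator ${}_s\mathcal O$ lowers the power of $\Delta$ by one, and $\omega_H\neq0$ prevents any later coefficient of the recursion from vanishing. Each wave thus has a series solution $\chi_s'=O(\Delta)\chi_s$.

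At infinity, $b_1=O(r^{-1})$, $b_0,b_2=O(r^{-2})$ and $b_3=O(r^{-3})$. Since $\omega\neq0$, the recursion gives $\chi_s'=O(r^{-2})\chi_s$. For retarded waves $\mathcal D$ annihilates the phase, and this improves to $O(r^{-4})\chi_s$.

We require that $\chi_s'$ *add no homogeneous retarded wave* to these series. To obtain such a solution, subtract the first terms of the series, cut the source off inside the matter zone, and apply the advanced Teukolsky Green function. That function exists by mode stability on the real axis [20].

**Retarded waves stay retarded.** Let $e$ be a retarded Kerr wave in a gauge regular at the boundary. On the future horizon, $g_+$, $X$ and the potentials are regular in a regular tetrad, so $\mathcal Me$ is regular there.

At infinity, $e=O(1/r)$ gives $\chi_{-2}=O(r^3)$ and $\chi_2=O(r^{-5})$. Then $\mathcal H[\chi_{-2},\chi_2]$ and $X$ are $O(r)$, while $h_\pm=O(r^{-3})$. It follows from (24) that $\mathcal Me-e=O(r^{-2})$. Thus $\mathcal Me$ has the same waveform as $e$.

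**The flux is preserved.** For vacuum solutions $k\propto e^{i\omega t-im\phi}$ and $h\propto e^{-i\omega t+im\phi}$, define

$$\mathcal W(k,h)=\int k\cdot\mathcal E(\vartheta h)\,d^3x,\tag{26}$$

where $\vartheta(r)$ rises from $0$ to $1$ within the region. This is the symplectic flux through a sphere, which we always measure per unit global time. Self-adjointness makes it antisymmetric and independent of $\vartheta$. The Bianchi identity makes it gauge invariant. The averaged outward energy flux of $h+\bar h$ is $\frac{i\omega}{16\pi}\mathcal W(\bar h,h)$ [19].

On an admissible background, define also the scalar Wronskian

$$w(\chi_{-2},\chi_2)=\int\sqrt{-g}\,\chi_{-2}\,x^2\mathcal P_2(\vartheta\chi_2)\,d^3x.$$

Insert (12) into (26) and use (9). Since $\delta\Psi_A[\vartheta h]-\vartheta\,\delta\Psi_A[h]$ has compact radial support,

$$\mathcal W\big(\mathcal H[\chi_{-2},\chi_2],h\big)=w\big(\chi_{-2},\delta\Psi_0[h]\big)-w\big(x^{-4}\delta\Psi_4[h],\chi_2\big).$$

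By Section II C, two members of the same Hertz family pair to zero. Equation (16) and antisymmetry fix the cross terms, so

$$\mathcal W\big(\mathcal H[\chi_{-2},\chi_2],\mathcal H[\psi_{-2},\psi_2]\big)=\tfrac32iM\omega\left[w(\chi_{-2},\psi_2)+w(\psi_{-2},\chi_2)\right].\tag{27}$$

This holds on $g$ and on $g_+$ with the same $M$.

The Wronskians are independent of $r$, so we evaluate them at the boundary. The additional terms in $w$ on $g_+$ contain $b_1\mathcal D$, $b_2$ or $b_{0,c}$, and are negligible there. A retarded and an advanced wave produce an oscillating factor, which cannot contribute to a constant. Two retarded waves contribute through their leading coefficients, which we have left unchanged.

Hence $\mathcal W$ has no $O(\zeta)$ correction on $g_+$ when one argument is retarded. By conjugation the same is true on $g+\zeta h_-$. The correction on $g_{\rm BG}$ is the sum of these two, so for every mode $k$ and every retarded wave $e$,

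$$\mathcal W_{\rm BG}(\mathcal Mk,\mathcal Me)=\mathcal W_{\rm Kerr}(k,e).\tag{28}$$

We also have $\mathcal M\bar e=\overline{\mathcal Me}$ by construction. Therefore $\mathcal Me$ carries exactly the flux of $e$.

### C. The complete amplitudes

Let the secondary, of mass $m_{\rm p}$, move in either vacuum region. We assume that its geodesic in $g_{\rm BG}$ lies on a non-resonant torus, as constructed by first-order canonical perturbation theory. Its harmonics have $\omega=N_A\Omega^A$, with integers $N_A$ and the perturbed frequencies $\Omega^A$. Writing $\mathsf T^{\mu\nu}=\sqrt{-g}\,T^{\mu\nu}$, each harmonic of its field obeys

$$\mathcal E_{\rm BG}\,h=8\pi\left(\mathsf T_{\rm p}+\zeta\,\mathsf T^{(1,1)}_{\rm matter}\right).$$

The last term is the response of the matter to the Kerr field $h^{(0,1)}$.

Choose a basis $e_\alpha$ of retarded Kerr waves, where $\alpha$ labels the boundary, the angular harmonic and the polarization. Orient $\mathcal W$ out of the exterior domain and normalize by $i\mathcal W(\bar e_\alpha,e_\beta)=\sigma_\alpha\delta_{\alpha\beta}$. Here $\sigma_\alpha={\rm sgn}\,\omega$ at infinity and $\sigma_\alpha={\rm sgn}\,\omega_H$ at the horizon.

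Near either boundary, pick a retarded wave $e$ of the local Kerr metric that reduces to $h^{(0,1)}$ at $\zeta=0$. Then $h-\mathcal Me$ is $O(\zeta)$ and retarded, so it is $\zeta$ times a retarded Kerr wave. Consequently, up to gauge,

$$h\sim\sum_\alpha Z_\alpha\,\mathcal Me_\alpha .\tag{29}$$

To extract $Z_\alpha$, let $k_\alpha$ be the Kerr mode whose retarded part is $\bar e_\alpha$ at one boundary and zero at the other. In each vacuum region, continue it to a mode of the local Kerr metric with the same prescribed retarded part, and apply $\mathcal M$. Join the two results smoothly across the matter zone to form a field $K_\alpha=k_\alpha+O(\zeta)$. Then $\mathcal E_{\rm BG}K_\alpha$ is $O(\zeta)$ and vanishes outside the zone.

Now integrate $K_\alpha\cdot\mathcal E_{\rm BG}h-h\cdot\mathcal E_{\rm BG}K_\alpha$ over the exterior. By (28) and (29), the boundary terms equal $-i\sigma_\alpha Z_\alpha$. Therefore

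$$\boxed{\;Z_\alpha=i\sigma_\alpha\left\{8\pi m_{\rm p}\Big\langle\frac{(K_\alpha)_{\mu\nu}u^\mu u^\nu}{u^t}\Big\rangle+\int_{r_1<r<r_2}\!\Big(8\pi\zeta\,k_\alpha\cdot\mathsf T^{(1,1)}_{\rm matter}-h^{(0,1)}\cdot\mathcal E_{\rm BG}K_\alpha\Big)d^3x\right\}\;}\tag{30}$$

where the brackets denote the time average along the orbit.

The first term involves only the smooth field $K_\alpha$. The second needs $h^{(0,1)}$ only in the matter zone, away from the particle, where vacuum CCK reconstruction applies. There $h^{(0,1)}$ is a sum of homogeneous Kerr modes. The second term is thus a matrix acting on the vacuum amplitudes, and it depends on the orbit only through $\omega$ and $m$.

The derivation holds for every gauge and every way of joining $K_\alpha$, so the sum in (30) is independent of these choices. The zone integral is linear in $h^{(1,0)}$ with smooth coefficients, so it is also well defined for a thin ring.

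### D. The response of a dust ring

Equation (30) applies to any matter model. For a geodesic dust ring, the response follows from the worldline action. With $h_{uu}=h_{\mu\nu}u^\mu u^\nu$, the Lagrangian per unit rest mass and proper time is $-1+\frac12h_{uu}+\frac18h_{uu}^2+\dots$. The displacement $\eta^\mu$ of a ring element obeys

$$\frac{D^2\eta^\mu}{d\tau^2}+R^\mu{}_{\alpha\nu\beta}u^\alpha\eta^\nu u^\beta=F^\mu[h]\equiv-\tfrac12\left(g^{\mu\nu}+u^\mu u^\nu\right)\left(2\nabla_\beta h_{\nu\alpha}-\nabla_\nu h_{\alpha\beta}\right)u^\alpha u^\beta .$$

For one harmonic this is a Hermitian $3\times3$ algebraic system. It is invertible unless $|\omega-m\Omega_{\rm ring}|$ is zero or equals an epicyclic frequency. The mixed second variation of the action gives

$$\int k\cdot\mathsf T^{(1,1)}_{\rm matter}[h]\,d^3x=\frac{\mu_{\rm r}}{u^t}\left(\tfrac12k_{uu}h_{uu}+2F_\mu[k]\,\eta^\mu[h]\right).\tag{31}$$

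For $k=\bar h$ this expression is real. Green's identity across the zone then shows that $\mathcal W(\bar h,h)$ is the same at $r_1$ and $r_2$. Reference [1] left open the size of the difference between the fluxes inside and outside the ring. Away from resonance it is zero at this order, in agreement with the resonant origin of disk torques [21].

### E. Fluxes and balance laws

By (28) and (29), the energy fluxes through infinity and the horizon are

$$\mathcal F^{(\infty,H)}=\frac1{16\pi}\sum_{\omega>0}\ \omega\sum_{\alpha\in\infty,H}\sigma_\alpha|Z_\alpha|^2 .\tag{32}$$

These are the Kerr formulas [2] for the waves $\sum_\alpha Z_\alpha e_\alpha$. The distortion of the horizon requires no additional term.

The orbital evolution follows by adapting the Hamiltonian argument of Isoyama et al. [22]. Let $(J_A,w^A)$ be action-angle variables of the geodesic motion in $g_{\rm BG}$, and expand $\mathsf T_{\rm p}=\sum_N\mathsf T_Ne^{-iN\cdot w}$. The particle is in vacuum. Its self-force is therefore generated by $H_{\rm int}=-\frac12\int h^{\rm R}\cdot\mathsf T_{\rm p}\,d^3x$, where $h^{\rm R}$ is the regular field [23]. Averaging $-\partial H_{\rm int}/\partial w^A$ gives

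$$\langle\dot J_A\rangle=-\sum_{\omega>0}N_A\,{\rm Im}\int\overline{\mathsf T_N}\cdot h^{\rm R}_N\,d^3x .$$

The singular field has a real symmetric Green function, so it drops out of the imaginary part. For matter that absorbs nothing, such as the ring above, Green's identity for $(\bar h_N,h_N)$ equates this imaginary part to $\sum_\alpha\sigma_\alpha|Z_\alpha|^2/16\pi$. Hence

$$\Big\langle\frac{dJ_A}{dt}\Big\rangle=-\frac1{16\pi}\sum_{\omega>0}N_A\sum_\alpha\sigma_\alpha|Z_\alpha|^2,\qquad A=r,\theta,\phi .\tag{33}$$

This determines all three actions through relative order $\zeta$. It does not require the background to have a Killing tensor.

## V. Summary

We have extended the piecewise type D construction of Ref. [1] to a Kerr black hole of any subextremal spin, surrounded by stationary axisymmetric matter with all its multipoles. The property that survives is that each chiral part of the environment is piecewise type D on one side.

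The calculation has four steps:

1. Obtain the potential $f$ from (17), or from (23) for a ring.
2. Solve the scalar equation (20) for $s=\pm2$ and for the two signs of $(\omega,m)$.
3. Assemble the smooth modes (25) and evaluate the amplitudes (30).
4. Read off the waveform from (29), the fluxes from (32) and the inspiral from (33).

For matter separated from the orbit, this removes the need for the field of the particle near its worldline, which the general schemes [4,5] take as input. It applies to eccentric, inclined orbits, and it gives the third action as well as energy and angular momentum.

## VI. Discussion and outlook

The results are analytical statements of first-order perturbation theory in $\zeta$, derived harmonic by harmonic. We have not evaluated them numerically, and we have not studied the convergence of the sum over orbital harmonics. The source in (20) is not compact, so its radial integrals will in general need numerical quadrature. The zone integral in (30) still requires the background metric and the quadratic Einstein operator within the zone.

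The derivation does not cover matter that overlaps the orbit, or resonances of the orbit or the matter. It also excludes harmonics with $\omega=0$ or $\omega_H=0$ at leading order. For inclined orbits at exactly $a=0$, some non-axisymmetric harmonics are of this kind, and their contribution to (33) must be treated separately.

Equations (15), (16) and (19) do not use axisymmetry, which suggests an extension to stationary tilted tides. The modes (25) should also be useful for computing quasinormal frequencies of spinning black holes with disks.

## Appendix A: NP quantities of the adapted metric

Collect the spin coefficients into one-forms $\boldsymbol\kappa,\boldsymbol\epsilon,\boldsymbol\pi$. Their values on $(l,n,m,\tilde m)$ are $(\kappa,\tau,\sigma,\rho)$, $(\epsilon,\gamma,\beta,\alpha)$ and $(\pi,\nu,\mu,\lambda)$, respectively. With $W=l\wedge n-m\wedge\tilde m$, they are determined by

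$$dU=2\boldsymbol\epsilon\wedge U-\boldsymbol\kappa\wedge W,\qquad dW=2\boldsymbol\pi\wedge U-2\boldsymbol\kappa\wedge V,\qquad dV=-2\boldsymbol\epsilon\wedge V+\boldsymbol\pi\wedge W.$$

Let $\varpi_i=dp_i-\frac12H_{ij}dq^j$. Then

$$U=x^{-1}dq^1\wedge dq^2,\qquad W=x^{-2}\varpi_i\wedge dq^i,\qquad V=x^{-3}\varpi_1\wedge\varpi_2,$$

$$d\varpi_i=-\tfrac12\partial^kH_{ij}\,\varpi_k\wedge dq^j-\tfrac12N_i\,dq^1\wedge dq^2.$$

The structure equations are solved by

$$\boldsymbol\kappa=dq^2,\qquad\boldsymbol\epsilon=-\tfrac14B_i\,dq^i,\qquad\boldsymbol\pi=\frac{H_{11}\varpi_2-H_{12}\varpi_1}{2x^2}+\frac{N_i\,dq^i}{2x}.\tag{A1}$$

The curvature forms are $d\boldsymbol\kappa-2\boldsymbol\epsilon\wedge\boldsymbol\kappa$, $d\boldsymbol\epsilon+\boldsymbol\kappa\wedge\boldsymbol\pi$ and $d\boldsymbol\pi+2\boldsymbol\epsilon\wedge\boldsymbol\pi$. In vacuum their values on $(\tilde m,n)$ are $\Psi_2$, $\Psi_3$ and $\Psi_4$. The first form gives $\Psi_0$ on $(l,m)$ and $\Psi_1$ on $(l,n)$. Inserting (A1), and using $E_1B_2-E_2B_1=\partial^iN_i-2N_1/x$, yields (4).

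In vacuum the second form equals $-\Psi_2$ on $(m,\tilde m)$ and vanishes on $(l,\tilde m)$. An admissible metric therefore has $I_0=I_1=I_2=0$, where

$$I_0=B_1+2Mx^2,\qquad I_1=H_{11}+\tfrac12x^2\partial_yB_2+2Mx^3,\qquad I_2=H_{12}-\tfrac12x^2\partial_xB_2 .\tag{A2}$$

**Teukolsky operators.** The operator acting on $\delta\Psi_0$ is [2]

$$(l+\nabla\!\cdot l-4\epsilon-3\rho)(n-4\gamma+\mu)-(m+\nabla\!\cdot m-4\beta-3\tau)(\tilde m-4\alpha+\pi)-3\Psi_2 .$$

With (A1) and $\sqrt{-g}\propto x^{-4}$, it becomes

$$-x^7\partial^i\,x^{-5}\Big(E_i+B_i-\frac{H_{1i}}{2x}\Big)+3Mx^3=-\tfrac12x^2\mathcal P_2-2I_1 .$$

Next, $x^2\mathcal P_0=\Box$. The coefficient of $s$ in $x^2\mathcal P_s$ is a vector field with divergence $2I_1=0$. Hence $x^2\mathcal P_s$ and $x^2\mathcal P_{-s}$ are adjoint.

Finally, $\rho,\tau,-\mu,-\pi$ are the derivatives of $\ln x$ along $l,m,n,\tilde m$. Conjugating the adjoint operator by $x^4$ therefore gives Teukolsky's operator for $\delta\Psi_4$. This establishes (10).

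**The first Hertz family.** The metric (1) has $\nabla_{\partial^i}\partial^j=-x^{-1}(\delta^i_1\partial^j+\delta^j_1\partial^i)$. With $G^{ij}=\delta G(\partial^i,\partial^j)$, the first source in (9) is then

$$x^7\tilde\partial_j\left[x^{-2}\tilde\partial_i\left(xG^{ij}\right)\right].$$

Its adjoint is the tensor $x^5\tilde\partial_{(i}x^{-2}\tilde\partial_{j)}(x^3\chi)\,\partial^i\otimes\partial^j=x^2\Pi_{ij}\,\partial^i\otimes\partial^j$. Lowering the indices gives (14).

## Appendix B: Variation of $N_i$

For $\delta H_{ij}=-\Pi_{ij}$, the definition (3) gives

$$-\delta N_i=E_1\Pi_{i2}-E_2\Pi_{i1}+\tfrac12\left(\Pi_{1k}\partial^kH_{i2}-\Pi_{2k}\partial^kH_{i1}\right).$$

Write

$$\mathcal P_{-2}=2E_i\partial^i+\frac6x\partial_t+\Big(\frac{4H_{11}}{x}+2Mx^2\Big)\partial_x+\Big(\frac{4H_{12}}{x}-B_2\Big)\partial_y,$$

and form

$$\mathcal R_i=x^2\tilde\partial_i\left(x^2\mathcal P_{-2}\chi\right)-2\tilde\partial_i\left(x^3\partial_t\chi\right)-2\,\delta N_i .$$

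On inserting (14), all terms with $q$-derivatives cancel, as do all third derivatives of $\chi$. What remains is

$$\begin{aligned}\mathcal R_1&=x^4I_0\,\chi_{xy}+2x^2\,(xI_0-I_1)\,\chi_y,\\\mathcal R_2&=-I_0\left(x^4\chi_{xx}+4x^3\chi_x\right)-2x^2I_2\,\chi_y .\end{aligned}$$

Both vanish by (A2), which proves (15).

## Appendix C: The source in Boyer–Lindquist coordinates

From (8), $\partial_x\wedge\partial_y=(\xi^3/\bar\xi)\,\mathcal D\wedge\mathcal L$ and $xf_y=b_0$. Multiplying the second term of (19) by $\Sigma x^2$ thus gives the term proportional to $s$ in (20).

The first term of (19), multiplied by $\Sigma x^2$, is $\Sigma\,\nabla_\mu h_+^{\mu\nu}\nabla_\nu$. In the coordinates $(q^i,r,c)$ the volume element is proportional to $\Sigma$. The coefficients $b_1,b_2,b_3$ are therefore the $rr$, $rc$ and $cc$ components of $\Sigma h_+^{\mu\nu}$.

To compute them, let a semicolon denote the flat connection for which $x$ and $y$ are affine. By (6), its nonzero coefficients are

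$$\Gamma^r_{rr}=-\frac2\xi,\qquad\Gamma^c_{cc}=\frac{2ia}{\xi},\qquad\Gamma^r_{rc}=\frac{2iar}{\Sigma},\qquad\Gamma^c_{rc}=-\frac{2iac}{\Sigma}.$$

For indices ranging over $(r,c)$, Eq. (14) becomes

$$\Sigma h_+^{AB}=\frac{\xi}{\bar\xi}\,\epsilon^{AC}\epsilon^{BD}\Big(f_{;CD}-\frac4\xi\,\xi_{,(C}f_{,D)}\Big),$$

which is (21).
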